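\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{example}{Example}
\newtheorem{conj}{Conjecture}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sig}{\hat{\Sigma}}
\newcommand{\SL}{SL(2,\mathbb R)}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Lyapunov exponents with a single holonomy]{Continuity and discontinuity of Lyapunov exponents for cocycles with a single holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the continuity points of the Lyapunov exponents of $\SL$-cocycles over a one-sided sub-shift of finite type, in every H\"older topology. In the $C^0$ topology we do the same over an arbitrary continuous map. These results extend the continuity theorem of Freijo and Marin beyond non-uniform fiber-bunching and disprove Viana's conjecture on cocycles with a single holonomy.
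\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of a linear cocycle are the growth rates of its matrix products along typical orbits. They exist by the theorems of Furstenberg-Kesten \cite{FK} and Oseledets \cite{O}, but their dependence on the matrices is delicate. We study this dependence for cocycles with values in $\SL$, keeping the base map and the measure fixed.

Over an invertible base, the Ma\~n\'e-Bochi theorem \cite{B} says that a cocycle is a $C^0$-continuity point only if it is uniformly hyperbolic or its exponents vanish. On the other hand, continuity holds for random products of matrices, by Bocker-Viana \cite{BV} and Malheiro-Viana \cite{MV} in dimension two and by Avila-Eskin-Viana \cite{AEV} in any dimension. Backes, Brown and Butler \cite{BBB} proved continuity for two-dimensional cocycles over hyperbolic systems, provided that stable and unstable holonomies exist and converge together with the cocycle. H\"older regularity alone is not enough, as the examples in \cite{BV,Bu,MS} show.

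A cocycle over a non-invertible map always has a stable holonomy, namely the identity. Using this, Viana and Yang \cite{VY} showed that bunched or smooth cocycles over expanding maps are $C^0$-continuity points if they are suitably irreducible. Viana then proposed that one holonomy is always sufficient.

\begin{conj}[Conjecture 6.3, \cite{SV}]\label{conj}
If cocycles $\hat A_k$ and their stable holonomies $H^{s,k}$ converge uniformly to $(\hat A,H^s)$, then $\lambda_+(\hat A_k)\to\lambda_+(\hat A)$.
\end{conj}

Freijo and Marin \cite{FM} obtained this conclusion when $\hat A_k\to\hat A$ in the $\alpha$-H\"older topology and $\hat A$ is non-uniformly fiber-bunched, that is, $2\lambda_+(\hat A)<\alpha\log\sigma$, where $\sigma$ is the expansion rate of the base.

We show that the conjecture is false, and we identify the obstruction. Take as base a sub-shift of finite type with a fully supported ergodic measure $\hat\mu$ having local product structure. Consider a continuous line field preserved by $\hat A$ and $H^s$. We call it \emph{$\alpha$-reversing} if its exponent is at least $\frac\alpha2\log\sigma$ for $\hat\mu$, and at most $-\frac\alpha2\log\sigma$ for some other invariant measure.

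\begin{theoA}
Among $\alpha$-H\"older cocycles with a uniform stable holonomy, $\lambda_+$ is continuous at every pair $(\hat A,H^s)$ that has no $\alpha$-reversing line field. If there is such a field and $H^s$ is $\alpha$-H\"older, then $\hat A$ is an $\alpha$-H\"older limit of cocycles with the same holonomy whose exponents tend to zero.
\end{theoA}

A non-uniformly fiber-bunched cocycle has no $\alpha$-reversing line field, so the first assertion extends the theorem of \cite{FM}, and it requires no bound on $\lambda_+(\hat A)$. For cocycles over the one-sided shift, Theorem A gives a necessary and sufficient condition for continuity, including the cases of equality. Diagonal cocycles taking two values already contradict Conjecture \ref{conj}; see Example \ref{ex}.

Our second result finds all the cocycles at which the conjecture fails in its original $C^0$ form. It is a Ma\~n\'e-Bochi theorem for maps that need not be invertible.

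\begin{theoB}
Over a continuous map with a fully supported ergodic measure, a continuous cocycle $A$ is a $C^0$-discontinuity point of $\lambda_+$ if and only if $\lambda_+(A)>0$, $A$ is not uniformly hyperbolic, and its unstable Oseledets direction does not depend on the past.
\end{theoB}

One case of the H\"older problem is left open: an $\alpha$-reversing line field exists, but $H^s$ is not $\alpha$-H\"older. There we obtain discontinuity only in the $C^0$ topology. This case does not arise over the one-sided shift.

Let us indicate what is taken from earlier work. The theorem of \cite{FM} is used, and not reproved, for the range $2\lambda_+<\alpha\log\sigma$. The argument with $s$-states in Section \ref{s.states} follows Avila-Viana \cite{AV} and Viana-Yang \cite{VY}. Section \ref{s.reg} uses Pesin's unstable graphs, as does \cite{VY}. Lowering the exponent by exchanging the Oseledets directions is the idea behind \cite{B}. It was adapted to the H\"older topology in \cite{BV} and by Butler \cite{Bu}, who used shears and the inequality $2\lambda_+\geq\alpha\log\sigma$. Those perturbations depend on the past, whereas ours depend only on the future. The new continuity criterion, in Section \ref{s.cont}, does not use the energy method of \cite{BBB,FM}. It is proved by estimating the probability of one event in both directions of time.

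\section{Preliminaries and statements}

Let $\Sig\subset\{1,\dots,d\}^{\Z}$ be an infinite sub-shift of finite type and $\hat f$ the left shift. Fix $\sigma>1$ and put $\dist(\hat x,\hat y)=\sigma^{-N}$, where $N=\min\{|n|:x_n\neq y_n\}$. The \emph{past} of $\hat x$ is $(x_n)_{n\leq0}$ and its \emph{future} is $x=P\hat x=(x_n)_{n\geq0}$. Points with the same future form a local stable set, and points with the same past form a local unstable set. We write $f\colon\Sigma\to\Sigma$ for the one-sided shift on $\Sigma=P(\Sig)$, with the analogous distance, and $[x_0\dots x_n]$ for its cylinders. Throughout, $\alpha>0$ is fixed and
$$\beta=\alpha\log\sigma .$$
The uniform and $\alpha$-H\"older norms are $\|\cdot\|_0$ and $\|\cdot\|_\alpha$. Birkhoff sums are denoted by $S_n$, and $K$ stands for constants that may change from line to line.

Let $\hat\mu$ be a fully supported ergodic invariant probability, and let $\mu^s$ and $\mu$ be the laws of the past and of the future. Then $\mu$ has no atoms, and any symbol can be joined to any other by an admissible word. We assume that $\hat\mu$ has \emph{local product structure}: on each set $\{x_0=i\}$ we have $d\hat\mu=\psi\,d(\mu^s\times\mu)$, with $\psi$ continuous and positive. Fix $\kappa\geq1$ with $\kappa^{-1}\leq\psi\leq\kappa$. For every cylinder $Z=[x_0\dots x_n]$ and Borel set $E\subset\Sigma$, invariance gives
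\begin{equation}\label{qb}
\kappa^{-1}\mu(Z)\mu(E\cap[x_n])\leq\mu(Z\cap f^{-n}E)\leq\kappa\,\mu(Z)\mu(E\cap[x_n]).
\end{equation}
The conditional measure $\hat\mu_x$ on $P^{-1}(x)$ has density $\psi(\cdot,x)$ with respect to $\mu^s$. Hence
\begin{equation}\label{past}
\hat\mu_x(Q)\leq\kappa\,\hat\mu(Q)\quad\text{if $Q$ is a Borel union of local unstable sets.}
\end{equation}

\subsection{Linear cocycles.}

A cocycle is a continuous map $\hat A\colon\Sig\to\SL$. We put $\hat A^n(\hat x)=\hat A(\hat f^{n-1}\hat x)\cdots\hat A(\hat x)$. Its Lyapunov exponents are $\pm\lambda_+(\hat A)$, where
\begin{equation}\label{inf}
\lambda_+(\hat A)=\inf_{n\geq1}\frac1n\int\log\|\hat A^n\|\,d\hat\mu .
\end{equation}
Thus $\lambda_+$ is non-negative and upper semi-continuous. The cocycle is \emph{uniformly hyperbolic} if there is $c>0$ such that $\|\hat A^n\|\geq ce^{cn}$ everywhere for all $n$. Such cocycles are $C^0$-continuity points; see Chapters 2 and 9 of \cite{LLE}. The same definitions apply over any base.

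Let $\Omega^s=\{(\hat x,\hat y):P\hat x=P\hat y\}$.

\begin{defn}
A \emph{uniform stable holonomy} for $\hat A$ is a continuous map $H^s\colon\Omega^s\to\SL$ such that
$$H^s_{\hat y,\hat z}H^s_{\hat x,\hat y}=H^s_{\hat x,\hat z}\quad\text{and}\quad H^s_{\hat f\hat x,\hat f\hat y}\,\hat A(\hat x)=\hat A(\hat y)\,H^s_{\hat x,\hat y}.$$
\end{defn}

Let $\mathcal H^s_0$ be the space of all pairs $(\hat A,H^s)$, with uniform convergence in both entries. As in \cite{FM}, $\mathcal H^s_\alpha$ is the space of pairs with $\hat A$ $\alpha$-H\"older, with the $\alpha$-H\"older topology for $\hat A$ and the uniform topology for $H^s$. A cocycle $A$ over $f$ is identified with the pair $(A\circ P,Id)$.

\begin{defn}
An \emph{invariant line field} of $(\hat A,H^s)$ is a continuous map $\hat L\colon\Sig\to\PP^1$ with $\hat A(\hat x)\hat L(\hat x)=\hat L(\hat f\hat x)$ and $H^s_{\hat x,\hat y}\hat L(\hat x)=\hat L(\hat y)$. For an invariant probability $\hat\nu$, put $\chi(\hat L,\hat\nu)=\int\log\|\hat A|_{\hat L}\|\,d\hat\nu$. The field is \emph{$\alpha$-reversing} if
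$$2\chi(\hat L,\hat\mu)\geq\alpha\log\sigma\quad\text{and}\quad\min_{\hat\nu}2\chi(\hat L,\hat\nu)\leq-\alpha\log\sigma .$$
\end{defn}

If $\chi(\hat L,\hat\mu)>0$, then $\chi(\hat L,\hat\mu)=\lambda_+(\hat A)$ and $\hat L$ agrees almost everywhere with the unstable Oseledets direction.

We shall use the following result.

\begin{theo}[Theorem A, \cite{FM}]\label{fm}
If $(\hat A,H^s)\in\mathcal H^s_\alpha$ and $2\lambda_+(\hat A)<\alpha\log\sigma$, then $\lambda_+\colon\mathcal H^s_\alpha\to\R$ is continuous at $(\hat A,H^s)$.
\end{theo}

\subsection{Statement of the theorems.}

\begin{theoA}
Let $(\hat A,H^s)\in\mathcal H^s_\alpha$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $(\hat A,H^s)$ has no $\alpha$-reversing line field and $(\hat A_k,H^{s,k})\to(\hat A,H^s)$ in $\mathcal H^s_\alpha$, then $\lambda_+(\hat A_k)\to\lambda_+(\hat A)$.
\item If it has an $\alpha$-reversing line field and $H^s\colon\Omega^s\to\SL$ is $\alpha$-H\"older, then there are pairs $(\hat A_k,H^s)\to(\hat A,H^s)$ in $\mathcal H^s_\alpha$ with $\lambda_+(\hat A_k)\to0<\lambda_+(\hat A)$.
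\end{enumerate}
In particular, the discontinuity points of $\lambda_+$ on $C^\alpha(\Sigma,\SL)$ are exactly the cocycles with an $\alpha$-reversing line field.
\end{theoA}

For the next theorem, $f$ is any continuous map of a compact metric space $X$, and $\mu$ is any fully supported ergodic invariant probability. Let $(\hat X,\hat f,\hat\mu)$ be the natural extension and $P\colon\hat X\to X$ the projection. If $A\colon X\to\SL$ is continuous and $\lambda_+(A)>0$, the Oseledets directions $E^s,E^u$ are defined almost everywhere on $\hat X$. The direction $E^s$ is a function of $P\hat x$. We say that $E^u$ is \emph{one-sided} if it also agrees almost everywhere with a measurable function of $P\hat x$.

\begin{theoB}
For $A\in C^0(X,\SL)$ the following are equivalent.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\lambda_+\colon C^0(X,\SL)\to\R$ is discontinuous at $A$.
\item $\lambda_+(A)>0$, $A$ is not uniformly hyperbolic, and $E^u$ is one-sided.
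\item $\lambda_+(A)>0$, and there are continuous $A_k\to A$ with $\lambda_+(A_k)\to0$.
\end{enumerate}
\end{theoB}

For invertible $f$ the condition on $E^u$ is automatic, and we recover the description of continuity points in \cite{B}. In the setting of Conjecture \ref{conj} we get the following.

\begin{corC}
A pair $(\hat A,H^s)$ is a discontinuity point of $\lambda_+$ on $\mathcal H^s_0$ if and only if $\lambda_+(\hat A)>0$, $\hat A$ is not uniformly hyperbolic, and $E^u$ is $H^s$-invariant on a set of full measure.
\end{corC}

\begin{example}\label{ex}\upshape
Take the full shift with a Bernoulli measure of weights $p_i>0$. Let
$$A(x)=\begin{pmatrix}e^{a_{x_0}}&0\\0&e^{-a_{x_0}}\end{pmatrix},\qquad\lambda_+(A)=\sum_ip_ia_i>0 .$$
The only invariant line field with positive exponent is the horizontal one. So $(A\circ P,Id)$ is a discontinuity point in $\mathcal H^s_\alpha$ if and only if
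$$\alpha\log\sigma\leq2\min\{\lambda_+(A),\,-\min\nolimits_ia_i\},$$
and in $\mathcal H^s_0$ if and only if $\min_ia_i\leq0$.

For $(a_1,a_2)=(t,-t)$, discontinuity in $\mathcal H^s_\alpha$ occurs exactly when $2\lambda_+(A)\geq\alpha\log\sigma$. Thus the strict inequality in Theorem \ref{fm} cannot be relaxed. For $(a_1,a_2)=(t,0)$, the pair is a continuity point in every $\mathcal H^s_\alpha$ with $\alpha>0$, however large $t$ is, but not in $\mathcal H^s_0$.
\end{example}

Statements for a single unstable holonomy follow by reversing time.

\section{One-sided cocycles and $s$-states}\label{s.states}

We recall the reduction to the one-sided shift from \cite{BGV}. For each symbol, choose a past ending with that symbol. Let $g(\hat x)$ be the point with the future of $\hat x$ and the past chosen for $x_0$. Given $(\hat A,H^s)$, put $C(\hat x)=H^s_{\hat x,g(\hat x)}$. Then
\begin{equation}\label{red}
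C(\hat f\hat x)\hat A(\hat x)C(\hat x)^{-1}=H^s_{\hat fg(\hat x),g(\hat f\hat x)}\hat A(g(\hat x))=:A(P\hat x)
\end{equation}
depends only on the future. We call $A$ the \emph{reduction} of the pair. It has the same exponents as $\hat A$. If a sequence of pairs converges in $\mathcal H^s_0$, then the maps $C_k$ and the reductions $A_k$ converge uniformly. Conversely, for every cocycle $B$ over $f$,
\begin{equation}\label{lift}
\hat B=(C\circ\hat f)^{-1}(B\circ P)\,C\quad\text{admits the holonomy }H^s,
\end{equation}
because $H^s_{\hat x,\hat y}=C(\hat y)^{-1}C(\hat x)$. The relation $C\hat L=L\circ P$ matches the invariant line fields $\hat L$ of the pair with the continuous $A$-invariant maps $L\colon\Sigma\to\PP^1$. If $\hat A$ and $H^s$ are $\alpha$-H\"older, so are $C$ and $A$.

In the rest of this section $(X,f,\mu)$ is as in Theorem B. Let $\mathcal M^s$ be the set of probabilities on $\hat X\times\PP^1$ that project to $\hat\mu$ and whose conditional measures on the fibers depend only on $P\hat x$. An \emph{$s$-state} of $A$ is an element of $\mathcal M^s$ that is invariant under $F_A(\hat x,z)=(\hat f\hat x,A(P\hat x)z)$. When $\lambda_+(A)>0$, let $\hat m^s$ and $\hat m^u$ be the lifts of $\hat\mu$ to the graphs of $E^s$ and $E^u$. Every $F_A$-invariant probability projecting to $\hat\mu$ is a convex combination of these two (Lemma 6.1 of \cite{AV}).

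\begin{prop}\label{states}
Suppose that $A_k\to A$ uniformly and $\lambda_+(A_k)\to\lambda'<\lambda_+(A)$. Then $E^u$ is one-sided. Moreover, along a subsequence, there are $s$-states $\hat m_k$ of $A_k$ converging to $p\,\hat m^u+(1-p)\hat m^s$ with $p>0$.
\end{prop}

\begin{proof}
A probability $\hat m$ projecting to $\hat\mu$ lies in $\mathcal M^s$ if and only if $\int a(\hat x)b(z)\,d\hat m=0$ for all continuous $b$ and all $a\in L^2(\hat\mu)$ orthogonal to the functions of $P\hat x$. These integrals are weak-$^*$ continuous in $\hat m$, since $a$ is an $L^1(\hat\mu)$-limit of continuous functions. So $\mathcal M^s$ is compact and convex. It is non-empty and is mapped into itself by $F_B^{-1}$ for every cocycle $B$ over $f$. Hence every such $B$ has an $s$-state.

Choose $s$-states with $\int\log\|A_k|_z\|\,d\hat m_k=-\lambda_+(A_k)$. If $\lambda_+(A_k)>0$, take the one carried by the stable direction; otherwise any $s$-state will do. A weak-$^*$ limit $\hat m$ is an $s$-state of $A$. Writing $\hat m=p\,\hat m^u+(1-p)\hat m^s$, we get $-\lambda'=(2p-1)\lambda_+(A)$, so $p>0$. As $\hat m$ and $\hat m^s$ belong to $\mathcal M^s$, so does $\hat m^u$.
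\end{proof}

\section{Regularity of the unstable direction}\label{s.reg}

We return to the shift and give $\PP^1$ the angular distance $\angle$. The derivative of $M\in\SL$ at $z\in\PP^1$ is $\|M|_z\|^{-2}$. So, given a cocycle $\hat A$ and $\gamma>0$, there is a small $r>0$ such that, for all $\hat x$ and all $E\in\PP^1$,
\begin{equation}\label{lip}
\|M-\hat A(\hat x)\|\leq r,\quad\angle(z,E)\leq r\quad\Longrightarrow\quad\|M|_z\|^{-2}\leq e^\gamma\|\hat A(\hat x)|_E\|^{-2}.
\end{equation}

\begin{prop}\label{reg}
Let $(\hat A,H^s)\in\mathcal H^s_\alpha$ have exponent $\lambda>0$, and suppose that the unstable direction of its reduction $A$ is one-sided. Then this direction agrees almost everywhere with a continuous $A$-invariant map $L\colon\Sigma\to\PP^1$. If $H^s$ is $\alpha$-H\"older, so is $L$.
\end{prop}

\begin{proof}
Let $\hat E^u$ be the unstable direction of $\hat A$. By hypothesis, $C\hat E^u=\xi\circ P$ almost everywhere for some measurable $\xi$. By Fubini's theorem and the local product structure, there is an Oseledets regular point $\hat x$ with the following property: for $\mu$-almost every $y\in[x_0]$, the point $\hat y$ with future $y$ and the past of $\hat x$ is regular and satisfies $C(\hat y)\hat E^u(\hat y)=\xi(y)$.

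Take $0<2\gamma<\min\{\beta,2\lambda\}$ and $r$ as in \eqref{lip}. Put
$$E_j=\hat E^u(\hat f^{-j}\hat x),\qquad\Lambda(j,i)=\prod_{l=j+1}^ie^\gamma\|\hat A(\hat f^{-l}\hat x)|_{E_l}\|^{-2}.$$
Since $\frac1i\log\Lambda(0,i)\to\gamma-2\lambda$, we have $\sum_i\Lambda(0,i)<\infty$ and $\Lambda(j,i)\leq Ke^{2\gamma i}$ for $j\leq i$.

Let $W=\{\hat y:y_j=x_j\text{ for all }j<N\}$. For $\hat y\in W$ and $0\leq j\leq n$, define $u_{n,j}(\hat y)=\hat A^{n-j}(\hat f^{-n}\hat y)E_n$. The matrices $\hat A(\hat f^{-i}\hat y)$ and $\hat A(\hat f^{-i}\hat x)$ differ by at most $Ke^{-\beta(N+i)}$. If $N$ is large, \eqref{lip} and downward induction on $j$ give
\begin{equation}\label{graph}
\angle(u_{n,j}(\hat y),E_j)\leq K\sum_{i>j}\Lambda(j,i-1)e^{-\beta(N+i)}\leq re^{-(\beta-2\gamma)j}.
\end{equation}
Thus \eqref{lip} applies along all these orbits. For $\hat y,\hat y'\in W$ it yields
\begin{align*}
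\angle(u_{n+1,0}(\hat y),u_{n,0}(\hat y))&\leq r\Lambda(0,n),\\
\angle(u_{n,0}(\hat y),u_{n,0}(\hat y'))&\leq K\sum_{i\geq1}\Lambda(0,i-1)e^{-\beta i}\dist(\hat y,\hat y')^\alpha .
\end{align*}
So $u_{n,0}$ converges to an $\alpha$-H\"older map $u$ on $W$. By \eqref{graph}, the backward iterates of $u(\hat y)$ are asymptotic to the lines $E_j$. Hence the vectors of $u(\hat y)$ are exponentially contracted in the past, and $u(\hat y)=\hat E^u(\hat y)$ whenever $\hat y$ is regular.

It follows that $\xi$ agrees almost everywhere on the cylinder $P(W)$ with the continuous map $Cu$, which is $\alpha$-H\"older if $C$ is. For each symbol $i$, some $f^n$ maps a sub-cylinder of $P(W)$ bijectively onto $[i]$. This map is a similarity, and by \eqref{qb} it preserves null sets. The relation $\xi(f^ny)=A^n(y)\xi(y)$ therefore carries the conclusion to $[i]$. The resulting continuous map $L$ is invariant almost everywhere, hence everywhere.
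\end{proof}

\section{A criterion for continuity}\label{s.cont}

This section is devoted to the following result.

\begin{prop}\label{crit}
Let $(\hat A_k,H^{s,k})\to(\hat A,H^s)$ in $\mathcal H^s_\alpha$. Suppose that $(\hat A,H^s)$ has an invariant line field $\hat L$ with $\chi(\hat L,\hat\mu)>0$ and $\min_{\hat\nu}2\chi(\hat L,\hat\nu)>-\beta$. Then $\lambda_+(\hat A_k)\to\lambda_+(\hat A)$.
\end{prop}

We argue by contradiction and assume that $\lambda_+(\hat A_k)\to\lambda'<\lambda=\lambda_+(\hat A)$. We shall see that a perturbed orbit starting very near the invariant line is likely to move a definite distance away from it, while remaining in a small neighborhood. Read backwards, such an orbit approaches a repeller, which is unlikely for an $s$-state. So the $s$-states have little mass near the invariant line, contrary to Proposition \ref{states}.

Let $A_k,A$ be the reductions and $C_k,C$ the conjugacies in \eqref{red}. As $\Sigma$ is totally disconnected, there is a continuous family of rotations taking $L(x)$ to the horizontal line $L_0$. Composing $C$ and all the $C_k$ with it, we may assume that $C\hat L\equiv L_0$. Write $|z|=\angle(z,L_0)$ and
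$$\varphi=2\log\|A|_{L_0}\|-\gamma,\qquad\hat\varphi=2\log\|\hat A|_{\hat L}\|-\gamma .$$
The Birkhoff sums of $\varphi\circ P$ and $\hat\varphi$ differ by a bounded amount. Recall that $\frac1n\min S_n\varphi$ converges to the minimum of $\int\varphi\,d\nu$ over invariant probabilities. So we can fix $\gamma>0$ small enough that
\begin{equation}\label{half}
\int\varphi\,d\mu>\max\{2\lambda',2\gamma\}\quad\text{and}\quad e^{-S_n\varphi},\ e^{-S_n\hat\varphi}\leq Ke^{(\beta-\gamma)n}\ \text{ for all }n\geq0 .
\end{equation}

By \eqref{lip}, there are $\hat r,r>0$ such that the following hold for large $k$, where $V=\{|z|\leq r\}$.
\begin{enumerate}[label=(\Roman*)]
\item The derivative of $A_k(x)$ on $V$ is at most $e^{-\varphi(x)}$.
\item The derivatives of $\hat A_k(\hat x)$ and $\hat A(\hat x)$ on the $\hat r$-neighborhood of $\hat L(\hat x)$ are at most $e^{-\hat\varphi(\hat x)}$, and $C_k(\hat x)^{-1}V$ lies within $\hat r/2$ of $\hat L(\hat x)$.
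\end{enumerate}
Put $\varepsilon_k=\max_x|A_k(x)L_0|$, so that $\varepsilon_k\to0$. Fix $\Gamma>1$ with $|A_k(x)z|\leq\Gamma\max\{|z|,\varepsilon_k\}$ for all $k,x,z$. Omitting $k$ from the notation, define
$$v_n(x)=A_k^n(x)L_0,\qquad G_M=\{x:S_n\varphi(x)\geq-M\text{ for all }n\geq0\}.$$
Then $\mu(G_M)\to1$ as $M\to\infty$. If $x\in G_M$, $e^M|z|\leq r/2$ and $|v_j(x)|\leq r/2$ for all $j\leq n$, then (I) and induction give
\begin{equation}\label{shadow}
\angle(A_k^j(x)z,v_j(x))\leq e^{-S_j\varphi(x)}|z|\leq e^M|z|\quad\text{for }0\leq j\leq n .
\end{equation}

The next lemma substitutes for the missing unstable holonomy. It is the only step that uses H\"older regularity and the lower bound on $\chi(\hat L,\hat\nu)$.

\begin{lemma}\label{distortion}
Given $M,\delta>0$, there is $\delta'>0$ such that the following holds for all large $k$ and all $n$. If $x\in G_M$, $y\in[x_0\dots x_n]$, $v_j(x),v_j(y)\in V$ for $0\leq j\leq n$, and $|v_n(y)|\geq\delta$, then $|v_n(x)|\geq2\delta'$.
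\end{lemma}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are $x,y,n$ satisfying the hypotheses with $|v_n(x)|\to0$. Since $\varepsilon_k\to0$ and $|v_n(y)|\geq\delta$, we have $n\to\infty$. Lift $x,y$ to points $\hat x,\hat y$ with a common past, so that $\dist(\hat f^j\hat x,\hat f^j\hat y)^\alpha\leq e^{-\beta(n-j)}$. Put
$$\Delta_j=\angle\big(C_k(\hat f^j\hat x)^{-1}v_j(x),\,C_k(\hat f^j\hat y)^{-1}v_j(y)\big),\qquad\Delta'_j=\angle\big(\hat L(\hat f^j\hat x),\hat L(\hat f^j\hat y)\big).$$
The first quantity compares two orbits of $\hat A_k$, and the second compares two orbits of $\hat A$. By equicontinuity, $\Delta_0$ and $\Delta'_0$ tend to zero.

There is $\ell_0$ such that $\Delta'_j\leq\hat r/2$ for $j\leq n-\ell_0$. For these $j$, all four lines lie within $\hat r$ of $\hat L(\hat f^j\hat x)$. By (II) and the uniform bound on the H\"older constants of the $\hat A_k$,
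$$\Delta_{j+1}\leq e^{-\hat\varphi(\hat f^j\hat x)}\Delta_j+Ke^{-\beta(n-j)},$$
and the same holds for $\Delta'_j$. Fix $\ell\geq\ell_0$. Using $x\in G_M$ and \eqref{half}, we get
$$\Delta_{n-\ell}\leq Ke^M\Delta_0+K\sum_{j<n-\ell}e^{(\beta-\gamma)(n-\ell-j)}e^{-\beta(n-j)}\leq Ke^{-\beta\ell}+o(1),$$
and likewise for $\Delta'_{n-\ell}$. Here $K$ does not depend on $\ell$ or $k$.

Since $\ell$ is fixed and $|v_n(x)|\to0$, also $|v_{n-\ell}(x)|\to0$. The triangle inequality now gives $|v_{n-\ell}(y)|\leq Ke^{-\beta\ell}+o(1)$. By (I), $|v_{j+1}(y)|\leq e^{-\varphi(f^jy)}|v_j(y)|+\varepsilon_k$. Iterating this $\ell$ times and using \eqref{half}, we obtain
$$\delta\leq|v_n(y)|\leq Ke^{-\gamma\ell}+o(1),$$
which is false for large $\ell$.
\end{proof}

\begin{lemma}\label{forward}
Given $\eta\in(0,1)$, there are $M,\delta'>0$ such that, for each large $k$, there are $N\geq1$ and $F\subset G_M$ with $\mu(F)\geq1-3\eta$ and
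$$2\delta'\leq\max_{0\leq j\leq N}|v_j(x)|\leq r/2\quad\text{for all }x\in F .$$
\end{lemma}

\begin{proof}
Let $c>0$ be the smallest measure of a non-empty cylinder with at most $d$ symbols, and put $c'=c\eta/(d\kappa^2)$. Choose an integer $R$, then $M>0$, then $\delta>0$, so that
$$(1-c')^R<\eta,\qquad(R+1)\kappa\,\mu(\Sigma\setminus G_M)<\eta,\qquad(R+1)e^{RM}\Gamma^d\delta<r/2 .$$
Take $\delta'$ from Lemma \ref{distortion}. Let $k$ be large; in particular, $\varepsilon_k<\delta$ and $2\lambda_+(A_k)<\int\varphi\,d\mu$. Define
$$\tau(x)=\min\{n:|v_n(y)|\geq\delta\text{ for some }y\in[x_0\dots x_n]\}.$$
This is a stopping time, that is, $\{\tau=n\}$ is a union of cylinders $[x_0\dots x_n]$. If $\tau(x)=\infty$, then (I) gives $2\log\|A_k^n(x)\|\geq S_n\varphi(x)$ for all $n$. By the choice of $k$, it follows that $\tau$ is finite almost everywhere.

Let $N$ be the least integer with $\mu(\tau>N)\leq\eta$. Then $\mu(\tau\geq N)>\eta$, so some symbol $i$ satisfies $\mu([i]\cap\{\tau\geq N\})\geq\eta/d$. For each symbol $a$, choose an admissible path from $a$ to $i$ with $\ell(a)\leq d-1$ transitions. Put $\tau^+(x)=\tau(x)+\ell(x_{\tau(x)})$. Then
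\begin{equation}\label{small}
|v_j(x)|\leq\Gamma^d\delta\quad\text{for }0\leq j\leq\tau^+(x).
\end{equation}
Define stopping times by $T_0=0$ and $T_{l+1}(x)=T_l(x)+\tau^+(f^{T_l}x)$.

For $l\geq1$, condition on the coordinates up to time $T_{l-1}+\tau\circ f^{T_{l-1}}$. They determine $T_l$ and the values $\tau\circ f^{T_j}$ for $j<l$. By two applications of \eqref{qb}, the conditional probability that $\tau\circ f^{T_l}\geq N$ is at least $c'$. Hence $\mu(T_{R+1}<N)\leq(1-c')^R<\eta$. Also by \eqref{qb}, $\mu(f^{T_l}x\notin G_M)\leq\kappa\,\mu(\Sigma\setminus G_M)$ for each $l$. So the set
$$F=\{x:\tau(x)\leq N\leq T_{R+1}(x)<\infty\text{ and }f^{T_l}x\in G_M\text{ for }0\leq l\leq R\}$$
has measure at least $1-3\eta$.

Let $x\in F$. Apply \eqref{shadow} and \eqref{small} at the point $f^{T_l}x$, with $z=v_{T_l}(x)$. By induction on $l\leq R$,
$$|v_j(x)|\leq(1+e^M+\dots+e^{lM})\Gamma^d\delta<r/2\quad\text{for }j\leq T_{l+1}(x).$$
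This is the upper bound. For the lower bound, put $n=\tau(x)\leq N$ and take $y\in[x_0\dots x_n]$ with $|v_n(y)|\geq\delta$. Then $\tau(y)=n$, so by \eqref{small} Lemma \ref{distortion} applies.
\end{proof}

\begin{lemma}\label{backward}
Given $\eta,\delta'>0$, there is $\delta''>0$ such that, for all large $k$, every $s$-state $\hat m_k$ of $A_k$ and every $N$, the set
$$\mathcal E=\Big\{(\hat x,z):|z|\leq\delta''\text{ and }\delta'\leq\max_{0\leq j\leq N}|A_k^j(x)z|\leq r\Big\}$$
satisfies $\hat m_k(\mathcal E)\leq\eta$.
\end{lemma}

\begin{proof}
Let $Q_t$ be the union of the local unstable sets of those $\hat y$ for which
$$S_n(\varphi-\gamma)(P\hat f^{-n}\hat y)\leq-t\quad\text{for some }n\geq1 .$$
This is a countable union of compact sets. By uniform continuity, the sum above varies by at most $\gamma n+K$ on a local unstable set. So on $Q_t$ we have $\inf_nS_n(\varphi-2\gamma)\circ P\hat f^{-n}\leq K-t$. Since $\int\varphi\,d\mu>2\gamma$, the ergodic theorem gives $\hat\mu(Q_t)\to0$ as $t\to\infty$. By \eqref{past}, we can fix $t>0$ with $\hat\mu_y(Q_t)\leq\eta$ for all $y$. Put $\delta''=e^{-t}\delta'$. For large $k$, (I) gives
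\begin{equation}\label{step}
|A_k(x)z|\leq e^{-\varphi(x)}|z|+\varepsilon_k\leq e^{\gamma-\varphi(x)}\max\{|z|,\delta''\}\quad\text{for }z\in V .
\end{equation}

Write $z_j=A_k^j(x)z$. Let $\mathcal E_j$ be the set of all $(\hat x,z)$ for which $j$ is the last index in $[0,N]$ with $|z_j|\geq\delta'$. These sets are disjoint and cover $\mathcal E$. For a point of $\mathcal E\cap\mathcal E_j$, let $i<j$ be the last index before $j$ with $|z_i|\leq\delta''$. By \eqref{step},
$$\delta'\leq|z_j|\leq\delta''\exp\big(-S_{j-i}(\varphi-\gamma)(f^ix)\big),$$
and therefore $\hat f^j\hat x\in Q_t$.

Whether $(\hat y,w)$ belongs to $F_{A_k}^j(\mathcal E_j)$ depends only on $(P\hat y,w)$. As $\hat m_k\in\mathcal M^s$, the conditional law of $\hat y$ given $(P\hat y,w)$ is $\hat\mu_{P\hat y}$. By the invariance of $\hat m_k$,
$$\hat m_k(\mathcal E\cap\mathcal E_j)\leq\hat m_k\big(F_{A_k}^j(\mathcal E_j)\cap(Q_t\times\PP^1)\big)\leq\eta\,\hat m_k(\mathcal E_j).$$
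Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Take $\hat m_k$ and $p>0$ from Proposition \ref{states}, and let $0<\eta<p/4$. Take $M,\delta',N,F$ from Lemma \ref{forward} and $\delta''$ from Lemma \ref{backward}. Decreasing $\delta''$, we may assume that $e^M\delta''\leq\delta'$. Note that $\delta'\leq r/4$. By \eqref{shadow}, every $(\hat x,z)$ with $x\in F$ and $|z|<\delta''$ belongs to $\mathcal E$. Hence $\hat m_k(|z|<\delta'')\leq4\eta$ for large $k$. This open set has full measure for $\hat m^u=\hat\mu\times\delta_{L_0}$. Passing to the limit gives $p\leq4\eta$, a contradiction.
\end{proof}

\section{Exchanging the Oseledets directions}\label{s.pert}

We now construct the H\"older perturbations.

\begin{prop}\label{pert}
If $A\in C^\alpha(\Sigma,\SL)$ has an $\alpha$-reversing line field, then every neighborhood of $A$ in $C^\alpha(\Sigma,\SL)$ contains cocycles with arbitrarily small exponent.
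\end{prop}

\subsection{Normal form.}
Write
$$D_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad U^+_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad U^-_t=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
By Proposition \ref{reg}, the line field is $\alpha$-H\"older. After conjugating by an $\alpha$-H\"older family of rotations and multiplying by a locally constant sign, we have $A=D_\phi U^+_b$. Here $\phi$ and $b$ are $\alpha$-H\"older, $\int\phi\,d\mu\geq\beta$, and $\int\phi\,d\nu\leq-\beta$ for some ergodic $\nu$. We are free to replace $A$ by an arbitrarily close cocycle. Multiplying $\phi$ by a constant slightly larger than $1$, we obtain $\beta'>\beta$ with
$$2\lambda:=\int\phi\,d\mu>\beta'\quad\text{and}\quad\int\phi\,d\nu<-\beta' .$$

For an inverse branch $h$ of $f^n$, defined on a cylinder $[i]$, the H\"older constant of $S_n\phi\circ h$ is bounded independently of $n$ and $h$. Therefore
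\begin{equation}\label{bd}
\|e^{\pm S_n\phi\circ h}\|_\alpha\leq K\min e^{\pm S_n\phi\circ h}.
\end{equation}
Given a past $(\omega_j)_{j\leq0}$, put $I=[\omega_0]$ and $Z_n=[\omega_{-n}\dots\omega_0]\subset\Sigma$. Let $h_n\colon I\to Z_n$ be the corresponding inverse branch of $f^n$. By the ergodic theorem for the natural extension of $\nu$, we can choose the past so that
\begin{equation}\label{neg}
S_n\phi\circ h_n\leq K-\beta'n\quad\text{for all }n .
\end{equation}
We may assume that $(\omega_j)_{j\leq0}$ is not periodic. Indeed, if it is, we prolong it by a finite word that leaves its periodic orbit, which only changes $K$.

The series
$$s(x)=-\sum_{j\geq0}e^{-S_j\phi(x)}b(f^jx)$$
converges almost everywhere and satisfies $s\circ f=e^\phi(s+b)$. The vector $(s(x),1)$ spans $E^s(x)$, and
\begin{equation}\label{diag}
U^+_{-s(fx)}A(x)U^+_{s(x)}=D_{\phi(x)}.
\end{equation}
Iterating the equation for $s$, we find on $I$ that
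\begin{equation}\label{srho}
s\circ h_n=e^{-S_n\phi\circ h_n}(s-\rho_n),\qquad\rho_n=\sum_{j=1}^ne^{S_j\phi\circ h_j}\,b\circ h_j .
\end{equation}
By \eqref{bd} and \eqref{neg}, $\rho_n$ converges in $C^\alpha(I)$ to a function $\rho$. Adding a constant $t$ to $b$ changes $s-\rho$ by $-t$ times a strictly positive function. So the sets $\{s=\rho\}$ for different $t$ are essentially disjoint, and all but countably many are null. We may thus assume that $s\neq\rho$ almost everywhere on $I$.

\subsection{Visits to $Z_n$.}
Put $Z=Z_n$ and $q=\mu(Z)$. Let $\mathcal N_j=S_j\mathbf 1_Z$ count the visits to $Z$ before time $j$, and let $\epsilon_j=(-1)^{\mathcal N_j}$. Limits are taken as $n\to\infty$.

\begin{lemma}\label{visits}
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $nq\to0$ and, for each fixed $\ell$, $\sum_{j=1}^{\ell n}\mu(Z\cap f^{-j}Z)=o(q)$.
\item If $R>0$ is fixed and $N=\lfloor R/q\rfloor$, then
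$$\limsup_{n\to\infty}\int\Big|\frac1N\sum_{j<N}\epsilon_j\,\phi\circ f^j\Big|\,d\mu\leq2\lambda\sqrt{2/R}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_j$ be the largest measure of a cylinder with $j+1$ symbols. By \eqref{qb}, the sequence $\kappa a_j$ is submultiplicative. It tends to zero because $\mu$ has no atoms, so it decays exponentially. In particular $nq\to0$. Again by \eqref{qb}, $\mu(Z\cap f^{-j}Z)$ is at most $\kappa qa_j$ for $j\leq n$, and at most $\kappa q^2$ for $j\geq n$. For fixed $j$ the intersection is empty when $n$ is large, since the past is not periodic. This proves (a).

(b) Put $\Pi(j)=\int\epsilon_j\,d\mu$. We first show that
\begin{equation}\label{mult}
\sup_{i,j\geq0}|\Pi(i+j)-\Pi(i)\Pi(j)|\to0 .
\end{equation}
Take any sequence $i=i_n$. Let $\Phi_n(\hat x)=\pm1$ according as the number of $t\in[-i,-n]$ with $P\hat f^t\hat x\in Z$ is even or odd. This function depends only on the past. It differs from $\epsilon_i\circ P\hat f^{-i}$ on a set of measure at most $nq$, and from $\Phi_n\circ\hat f$ on a set of measure at most $2q$. Hence every weak $L^2$ limit of $\Phi_n-\int\Phi_n\,d\hat\mu$ is invariant with zero mean, and so vanishes by ergodicity. The conditional expectations
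$$x\longmapsto\int\Phi_n\,d\hat\mu_x-\int\Phi_n\,d\hat\mu$$
then also tend weakly to zero. They are equicontinuous, because $\psi$ is uniformly continuous and $\Phi_n$ depends only on the past. As $\mu$ has full support, they tend to zero uniformly. Since $\epsilon_{i+j}=\epsilon_i\cdot(\epsilon_j\circ f^i)$, this gives \eqref{mult}.

Next let $\theta=1/(8\kappa)$, $j_0=\lfloor\theta/q\rfloor$ and $\mathcal N=\mathcal N_{j_0}$. Then $\int\mathcal N\,d\mu\to\theta$, and the estimates in (a) give
$$\int\mathcal N(\mathcal N-1)\,d\mu\leq2j_0\sum_{j=1}^{j_0}\mu(Z\cap f^{-j}Z)\leq2\kappa\theta^2+o(1).$$
From $0\leq(-1)^{\mathcal N}-1+2\mathcal N\leq2\mathcal N(\mathcal N-1)$ we get $0\leq\Pi(j_0)\leq1-\theta$ for large $n$. By \eqref{mult}, $|\Pi(j)|\leq(1-\theta)^{\lfloor j/j_0\rfloor}+o(1)$ uniformly for $j\leq N$. As $\int\epsilon_i\epsilon_j\,d\mu=\Pi(|i-j|)$,
$$\int\Big(\frac1N\sum_{j<N}\epsilon_j\Big)^2d\mu\leq\frac2N\sum_{j<N}|\Pi(j)|\leq\frac{2j_0}{\theta N}+o(1)=\frac2R+o(1).$$

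It remains to replace $\phi$ by its mean $2\lambda$. Cut $[0,N)$ into blocks of a fixed length $l$. The sign $\epsilon_j$ is constant on all but at most $\mathcal N_N$ of them. Therefore
$$\int\Big|\frac1N\sum_{j<N}\epsilon_j(\phi\circ f^j-2\lambda)\Big|\,d\mu\leq\Big\|\frac1lS_l\phi-2\lambda\Big\|_{L^1}+Kl\Big(q+\frac1N\Big).$$
Let $n\to\infty$ and then $l\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{pert}.}
Fix large numbers $R$ and $M$. From now on the constants $K$ may depend on them, but not on $n$. Let
$$Y=\{y\in I:S_j\phi(y)\geq\beta'j-M\text{ for all }j\geq0,\text{ and }|s(y)-\rho(y)|\geq2/M\}.$$
Then $\mu(I\setminus Y)\to0$ as $M\to\infty$. The function $s$ is bounded and $\alpha$-H\"older on $Y$. Indeed, if $y,y'\in Y$ first differ at the coordinate $i$, then
$$|s(y)-s(y')|\leq K\sum_{j<i}e^{-\beta'j}e^{-\beta(i-j)}+K\sum_{j\geq i}e^{-\beta'j}\leq Ke^{-\beta i}.$$
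For large $n$ we have $|s-\rho_n|\geq1/M$ on $Y$. By McShane's extension theorem for the metric $\dist^\alpha$, there are functions $g_n^\pm$ on $I$ with
$$\|g_n^\pm\|_\alpha\leq K\quad\text{and}\quad g_n^\pm=(s-\rho_n)^{\pm1}\text{ on }Y .$$

Fix an integer $\ell$ with $\ell(\beta'-\beta)>\beta+\|\phi\|_0$. Put $m=\ell n$ and $W=f^{-m}Z$. Let $T$ be the union of the cylinders $[x_0\dots x_m]$ on which $S_m\phi\geq\beta'm$ everywhere. By \eqref{bd} and the ergodic theorem, $\mu(T)\to1$. Define
$$c=e^{S_n\phi}\cdot(g_n^-\circ f^n)\ \text{ on }Z,\qquad u=-2e^{-S_{m+n}\phi}\cdot(g_n^+\circ f^{m+n})\ \text{ on }T\cap W,$$
and extend both functions by zero. The perturbation is
$$B_n=A\,U^+_u\,U^-_c\colon\Sigma\to\SL .$$
If a function has the form $G\circ f^j$ on each cylinder with $j+1$ symbols, where $G$ may depend on the cylinder and $\|G\|_\alpha\leq a$, then its H\"older norm is at most $Kae^{\beta j}$. So \eqref{bd} and \eqref{neg} give
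$$\|c\|_\alpha\leq Ke^{(\beta-\beta')n},\qquad\|u\|_\alpha\leq Ke^{\beta(m+n)-\beta'm+\|\phi\|_0n}.$$
Both bounds tend to zero. Hence $B_n\to A$ in the $\alpha$-H\"older topology.

To estimate the exponent, consider the set of good visits to $W$,
$$W'=\{x\in T\cap f^{-m}h_n(Y):f^jx\notin W\text{ for }1\leq j\leq m\}.$$
By \eqref{qb} and Lemma \ref{visits}(a), $\mu(W\setminus W')\leq q\,(\kappa\,\mu(I\setminus Y)+o(1))$. For $y\in W'$ and $t=s(f^my)$, equation \eqref{srho} gives
$$c(f^my)=1/t,\qquad e^{S_m\phi(y)}u(y)=-2t,\qquad\big|\log|t|\big|\leq Kn .$$
Since $D_aU^+_v=U^+_{e^av}D_a$, we obtain
\begin{equation}\label{swap}
U^+_{-t}\,U^-_{1/t}\,U^+_t\,D_{S_m\phi(y)}\,U^+_{u(y)}=\begin{pmatrix}0&-t\\1/t&0\end{pmatrix}D_{S_m\phi(y)}.
\end{equation}
Thus the two shears exchange the Oseledets directions of $A$ exactly.

Let $N=\lfloor R/q\rfloor$. Call $x$ \emph{good} if its orbit avoids $Z$ during $[0,m)$, avoids $W$ during $[N-m,N)$, and avoids $W\setminus W'$ during $[0,N)$. The remaining points have measure at most
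$$2mq+N\mu(W\setminus W')\leq\kappa R\,\mu(I\setminus Y)+o(1).$$
For a good point, the intervals $[j,j+m]$ with $0\leq j<N$ and $f^jx\in W$ are disjoint and contained in $[0,N)$. Before time $N$, the function $u$ can be non-zero only at their left ends, and $c$ only at their right ends. The right ends are exactly the visits to $Z$.

By \eqref{diag} and \eqref{swap}, the matrix $U^+_{-s(f^Nx)}B_n^N(x)U^+_{s(x)}$ is therefore the product of the matrices $D_{\phi(f^jx)}$, with one antidiagonal factor as in \eqref{swap} inserted at each visit to $Z$. An antidiagonal matrix conjugates $D_a$ to $D_{-a}$. So, for almost every good $x$,
$$\log\|B_n^N(x)\|\leq\frac12\Big|\sum_{j<N}\epsilon_j(x)\phi(f^jx)\Big|+Kn\,\mathcal N_N(x)+\log(1+|s(x)|)+\log(1+|s(f^Nx)|).$$
After division by $N$, the last three terms tend to zero in measure, because $\int\mathcal N_N\,d\mu=Nq$ and $nq\to0$. Also, $\frac1N\log\|B_n^N\|\leq\log\|B_n\|_0$ everywhere. By \eqref{inf} and Lemma \ref{visits}(b),
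$$\limsup_{n\to\infty}\lambda_+(B_n)\leq\lambda\sqrt{2/R}+\kappa R\,\mu(I\setminus Y)\log\|A\|_0 .$$
The right side is as small as we wish if we choose first $R$ and then $M$ large. \qed

\section{Proof of Theorem A}

For (a), suppose that $(\hat A_k,H^{s,k})\to(\hat A,H^s)$ in $\mathcal H^s_\alpha$ but $\lambda_+(\hat A_k)\not\to\lambda_+(\hat A)$. By semi-continuity, we may assume that $\lambda_+(\hat A_k)\to\lambda'<\lambda_+(\hat A)$. Proposition \ref{states}, applied to the reductions, shows that the unstable direction of $A$ is one-sided. Proposition \ref{reg} then provides an invariant line field $\hat L$ with $\chi(\hat L,\hat\mu)=\lambda_+(\hat A)>0$. By Theorem \ref{fm}, $2\chi(\hat L,\hat\mu)\geq\beta$. By Proposition \ref{crit}, $\min_{\hat\nu}2\chi(\hat L,\hat\nu)\leq-\beta$. So $\hat L$ is $\alpha$-reversing, contrary to the hypothesis.

For (b), the conjugacy $C$ and the reduction $A$ are $\alpha$-H\"older, and $A$ has an $\alpha$-reversing line field. Proposition \ref{pert} gives $B_k\to A$ in $C^\alpha(\Sigma,\SL)$ with $\lambda_+(B_k)\to0$. Their lifts \eqref{lift} admit the holonomy $H^s$ and converge to $\hat A$ in the $\alpha$-H\"older topology.

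The last assertion of the theorem is the case $H^s=Id$. \qed

\section{Proof of Theorem B}

Clearly (iii) implies (i). Moreover, (i) implies (ii) by semi-continuity, Proposition \ref{states}, and continuity at uniformly hyperbolic cocycles. Assume (ii), and regard $E^s$ and $E^u$ as maps on $X$. We first show that each can be steered onto the other by small corrections that depend only on the point of $X$.

\begin{lemma}\label{chain}
Let $(\xi,\zeta)$ be $(E^s,E^u)$ or $(E^u,E^s)$, and let $0<\varepsilon<1$. There are measurable maps $\xi_j\colon X\to\PP^1$, $j\geq0$, such that $\xi_0=\xi$, $\mu(\xi_j\neq\zeta)\to0$, and
$$\angle\big(\xi_{j+1}(x),A(x)^{-1}\xi_j(fx)\big)\leq\varepsilon\quad\text{almost everywhere.}$$
\end{lemma}

\begin{proof}
Let $I^+(x)$ and $I^-(x)$ be the closed arcs running from $\xi(x)$ to $\zeta(x)$ in the positive and in the negative direction. The map $A(x)^{-1}$ sends $I^\pm(fx)$ monotonically onto $I^\pm(x)$. Put $\xi_0^\pm=\xi$. Define $\xi^\pm_{j+1}(x)$ by moving $A(x)^{-1}\xi_j^\pm(fx)$ a distance $\varepsilon$ along $I^\pm(x)$ towards $\zeta(x)$, stopping if $\zeta(x)$ is reached. By induction, $\xi_j^\pm(x)$ advances monotonically along $I^\pm(x)$ as $j$ grows.

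Let $G^\pm$ be the set of $x$ for which $\xi_j^\pm(x)=\zeta(x)$ for some $j$. Then $f^{-1}G^\pm\subset G^\pm$ modulo null sets, so $\mu(G^\pm)\in\{0,1\}$. If one of these sets has full measure, we are done.

Suppose that both are null. Then the full step $\varepsilon$ is taken every time. Let $J(x)$ be the open arc containing $\xi(x)$ whose ends are $\lim_j\xi_j^-(x)$ and $\lim_j\xi_j^+(x)$. Its length lies in $[2\varepsilon,\pi]$, and $A(x)^{-1}J(fx)$ is $J(x)$ shortened by $\varepsilon$ at each end. Let $J'(x)$ be $J(x)$ shortened by $\varepsilon/2$ at each end. Then $J'(x)$ has length in $[\varepsilon,\pi-\varepsilon]$, and $A(x)^{-1}J'(fx)$ lies inside it, at distance at least $\varepsilon/2$ from its ends.

Consequently $A(x)^{-1}$ contracts the Hilbert metrics of these arcs by a factor $\vartheta<1$ that depends only on $\varepsilon$, and its image has uniformly bounded Hilbert diameter. Thus
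$$\varepsilon\|A^n(x)\|^{-2}\leq\operatorname{length}\big(A^n(x)^{-1}J'(f^nx)\big)\leq K\vartheta^n$$
almost everywhere. By continuity and full support, the resulting lower bound on $\|A^n\|$ holds everywhere. So $A$ is uniformly hyperbolic, contrary to (ii).
\end{proof}

\begin{proof}[Proof that \emph{(ii)} implies \emph{(iii)}]
Write $\lambda=\lambda_+(A)$. The measure $\mu$ has no atoms, since otherwise $X$ would be a periodic orbit and $A$ would be uniformly hyperbolic. Fix $\varepsilon\in(0,1)$ and an integer $R\geq1$. By Lemma \ref{chain}, take a sequence $(\xi_j)$ leading from $E^s$ to $E^u$ and a sequence $(\zeta_j)$ leading from $E^u$ to $E^s$. Then
$$b_j=\mu(\xi_j\neq E^u)+\mu(\zeta_j\neq E^s)\to0 .$$

Let $N$ be large; limits below are taken as $N\to\infty$. Put $w_j=\xi_j$ and $w_{N+j}=\zeta_j$ for $0\leq j<N$. Choose a measurable set $Y$ with $0<\mu(Y)<N^{-2}$, and let $t(x)=\min\{j\geq0:f^jx\in Y\}$. Outside $Y$ we have $t(x)=t(fx)+1$. For an offset $0\leq i<2N$, let $\iota(x)\in[0,2N)$ be the residue of $t(x)+i$ modulo $2N$. Define
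$$w(x)=w_{\iota(x)}(x),\qquad\tilde w(x)=\begin{cases}E^u(x)&\text{if }\iota(x)<N,\\E^s(x)&\text{if }\iota(x)\geq N.\end{cases}$$
Let $\mathcal D=\{w\neq\tilde w\}$ and $\mathcal D'=\mathcal D\cap\{\iota=N-1\text{ or }\iota=2N-1\}$. The average of $\mu(\mathcal D)+N\mu(\mathcal D')$ over all offsets is $\frac1{2N}\sum_{j<N}b_j+\frac12b_{N-1}$. So we can choose the offset in such a way that
$$\mu(\mathcal D)\to0\quad\text{and}\quad N\mu(\mathcal D')\to0 .$$

For almost every $x\notin Y\cup f^{-1}\mathcal D'$ we have $\angle(w(x),A(x)^{-1}w(fx))\leq\varepsilon$. Indeed, if $\iota(fx)$ is $N-1$ or $2N-1$, the angle is zero, and otherwise Lemma \ref{chain} applies. For these $x$, let $\theta(x)\in[-\varepsilon,\varepsilon]$ be the angle of the rotation taking $w(x)$ to $A(x)^{-1}w(fx)$. Put $\theta=0$ elsewhere. The measurable cocycle $B=A\operatorname{Rot}_\theta$ satisfies $B(x)w(x)=w(fx)$ outside $Y\cup f^{-1}\mathcal D'$, a set of measure $o(1/N)$.

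The functions $a=\log\|B|_w\|$ and $\tilde a=\log\|A|_{\tilde w}\|$ are uniformly bounded and agree outside $Y\cup\mathcal D\cup f^{-1}\mathcal D$. Hence $\|a-\tilde a\|_{L^1}\to0$.

Put $n=RN$. Outside a set of measure $o(1)$, the orbit of $x$ avoids $Y\cup f^{-1}\mathcal D'$ during $[0,n)$. For such $x$, the interval $[0,n)$ splits into at most $R+1$ pieces on which $\tilde w$ is alternately $E^u$ and $E^s$. All pieces have length $N$, except that the first and the last may be shorter. By the ergodic theorem for $\log\|A|_{E^u}\|$ and $\log\|A|_{E^s}\|$, whose means are $\pm\lambda$, we get $\max_{j\leq n}|S_j\tilde a|\leq\lambda N+o(N)$ outside a set of measure $o(1)$. The same then holds for $a$.

In orthonormal frames adapted to $w$, the matrices $B(f^jx)$, $0\leq j<n$, are triangular, with diagonal entries of moduli $e^{\pm a(f^jx)}$. Multiplying them gives
$$\|B^n(x)\|\leq(2+n\|A\|_0)\exp\Big(3\max_{j\leq n}|S_ja(x)|\Big).$$
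On the exceptional set we use $\|B^n\|\leq\|A\|_0^n$. For large $N$ we conclude that
$$\frac1n\int\log\|B^n\|\,d\mu<\frac{4\lambda}R .$$

Fix such an $N$. The last inequality persists when $\theta$ is replaced by a continuous function $\theta'\colon X\to[-\varepsilon,\varepsilon]$ close enough to it in $L^1(\mu)$. By \eqref{inf}, the continuous cocycle $B'=A\operatorname{Rot}_{\theta'}$ satisfies $\lambda_+(B')<4\lambda/R$, and $\|B'-A\|_0\leq\varepsilon\|A\|_0$. Since $\varepsilon$ and $R$ are arbitrary, (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary C]
By \eqref{red} and \eqref{lift}, a pair is a continuity point in $\mathcal H^s_0$ if and only if its reduction is a continuity point in $C^0(\Sigma,\SL)$. The conjugacy $C$ preserves the exponent and uniform hyperbolicity. Finally, $E^u$ is $H^s$-invariant on a set of full measure if and only if $CE^u$ is one-sided. Now apply Theorem B.
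\end{proof}

\end{document}
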